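# Lifetime of coherent ray clusters in a randomly perturbed ocean waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a fan of sound rays can travel as a coherent cluster in a waveguide perturbed by Gaussian noise of small amplitude $\varepsilon$. In a single realization of the medium there is a sharp threshold range $R_*=(2/3\gamma\kappa_*)\,\varepsilon^{-2/3}\ln(1/\varepsilon)$. Before it, the widest cluster has width $\varepsilon^{2/3+o(1)}$ in action. After it, every cluster is narrower by a power of $\varepsilon$. The coefficient $\kappa_*$ is given explicitly by the sound-speed profile and the noise spectrum. The constant $\gamma\approx0.141$ is universal and is fixed by the spectral determinant of the quartic oscillator. We also find the number of surviving clusters and show that their rays have close arrival times. The results are proved for the nonlinear ray equations as $\varepsilon\to0$, with coloured noise that may be band-limited.

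PACS numbers: 05.45.Ac; 05.40.Ca; 43.30.+m

## I. INTRODUCTION

The deep-ocean sound channel carries acoustic signals over thousands of kilometers. Internal waves change the sound speed only slightly, but over such distances they make the rays chaotic [1]. Acoustic tomography relies on the parts of the signal that remain stable, so one needs to know how far such parts can persist.

Makarov, Uleysky, and Prants [2] observed in simulations that some fans of rays stay together over long ranges under a random perturbation. They called these fans *coherent clusters* and related them to stripes in timefronts and to "shelves" in travel-time plots. As a qualitative criterion for clustering, they proposed a fast decay of the Fourier amplitudes of the perturbation. A one-step Poincaré map was later introduced to locate clusters numerically [3], and it was extended to wave fields [4]. The resonance-overlap criterion for this map estimates a mixing range. As noted in Ref. [3], however, some stable islands outlive that range, and the map does not detect all clusters.

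Other work concerns the linear stability of one ray. Wolfson and Tomsovic [5] found nearly lognormal statistics of the stability matrix and deduced that a small fraction of rays stays stable well past the Lyapunov length. Beron-Vera and Brown [6] related ray instability to the background profile. For white noise, a Lyapunov exponent of order $\varepsilon^{2/3}$ was established by Baxendale and Goukasian [7], and recently by Baxendale [8] for additive forcing. The same scale, with logarithmic factors, occurs in plasma physics in the lifetime of a typical phase-space clump [9] and in quasilinear theory [10]. Elskens and Pardoux [11] proved that a fixed number of particles in one random wave field diffuse independently in a suitable limit.

To our knowledge, the range at which the last clusters disappear from a given realization has not been determined. This requires control of rare events, of fans of finite width, and of a growing number of rays driven by the same noise. In this paper we find that range, including its constant factor.

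Section II describes the model and states the result. Section III treats an auxiliary linear system. In Sec. IV we derive the equations for neighbouring rays, with error bounds. Section V proves the result. Section VI applies it to arrival times and to the model profile of Ref. [2].

## II. RAY EQUATIONS AND THE LIFETIME OF CLUSTERS

In action–angle variables, the ray Hamiltonian of Ref. [2] is
$$
H=H_0(I)+\varepsilon V(I,\vartheta)\,\xi(r),\qquad V=\sum_{m=-\infty}^{\infty}V_m(I)e^{im\vartheta}, \tag{1}
$$
where $r$ is the range. With $\omega=dH_0/dI$, the ray equations are
$$
\frac{dI}{dr}=-\varepsilon\,\partial_\vartheta V\,\xi,\qquad \frac{d\vartheta}{dr}=\omega(I)+\varepsilon\,\partial_IV\,\xi. \tag{2}
$$
Rays start on a smooth curve $\vartheta=\vartheta_0(I)$, with $I$ in a closed interval $\mathcal I$ of positive length. A point source with a fixed aperture is an example. We assume that $H_0$ and $V$ are smooth for actions near $\mathcal I$, and that $\omega>0$ there.

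The resonant wave numbers form the set $\mathcal K=\{m\omega(I):m\ne0,\ I\in\mathcal I\}$. We take the noise to be
$$
\xi(r)=\int g(r-u)\,dW(u)+\xi_2(r),\qquad |g(t)|+|g'(t)|\le Ce^{-\sqrt{|t|}}. \tag{3}
$$
Here $W$ is a Wiener process and $g$ is a real $C^1$ kernel. The optional term $\xi_2$ is an independent, centred, stationary Gaussian process whose spectrum is a compact set disjoint from $\mathcal K$. Near $\mathcal K$, the power spectrum of $\xi$ is $P(k)=|\int g(t)e^{ikt}dt|^2$.

This class contains Gaussian noise with the flat and power-law band spectra of Ref. [2], provided the band edges are not in $\mathcal K$. To see this, multiply the square root of the spectrum by an even cutoff of Gevrey order $3/2$, supported inside the band and equal to one near its resonant part. The product defines $g$, and the rest of the spectrum defines $\xi_2$.

The waveguide enters the answer through the function
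$$
\kappa(I)=\Big[\omega'(I)^2\sum_{m\neq0}m^4|V_m(I)|^2P\big(m\omega(I)\big)\Big]^{1/3}. \tag{4}
$$
We assume that $\kappa_*=\min_{\mathcal I}\kappa$ is positive. Throughout the paper,
$$
h=\varepsilon^{2/3},\qquad \Lambda=\ln(1/\varepsilon),\qquad R=\tau\Lambda/h, \tag{5}
$$
with $\tau>0$ fixed. Let $E_0<E_1<\dots$ be the eigenvalues of $-d^2/d\zeta^2+\zeta^4$ on the line. We define $\gamma$ as the unique root in $(0,E_0/2)$ of
$$
\prod_{n=0}^\infty\Big(1-\frac{2\gamma}{E_n}\Big)=\frac12. \tag{6}
$$

A *fan* is an interval of launch actions, and its *width* is the length of that interval. A fan is a *coherent cluster at range $R$* if the angles of any two of its rays, followed continuously, differ by at most $\Delta$ for all $r\le R$. Every sufficiently narrow fan is a cluster by continuity. The quantity of interest is therefore the width $\delta I_{\max}$ of the widest one.

**Main result.** *There is $\Delta_0>0$ such that the following holds as $\varepsilon\to0$, for every fixed $\Delta\in(0,\Delta_0]$ and $\tau>0$. Put $b=\gamma\kappa_*\tau$.*

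*(i) If $b<2/3$, then with probability tending to one,*
$$
h\Lambda^{-10}\le\delta I_{\max}\le2h\Lambda^3,\qquad \mathcal N=\varepsilon^{\,b-2/3+o(1)}, \tag{7}
$$
*where $\mathcal N$ is the largest number of disjoint clusters of width $h\Lambda^{-10}$.*

*(ii) If $b>2/3$, then with probability tending to one,*
$$
\delta I_{\max}\le h\,\varepsilon^{(b-2/3)/2-o(1)}. \tag{8}
$$

*(iii) A prescribed fan of width $h\Lambda^{-10}$ at action $I$ is a cluster with probability $\varepsilon^{\gamma\kappa(I)\tau+o(1)}$.*

The threshold $b=2/3$ corresponds to the range
$$
R_*=\frac{2}{3\gamma\kappa_*}\,\varepsilon^{-2/3}\ln\frac1\varepsilon . \tag{9}
$$
It does not depend on the tolerance $\Delta$. The mechanism is that the aperture contains about $1/h$ independent fans, each of which survives with probability about $e^{-\gamma\kappa hR}$.

Below, $C$ and $c$ denote positive constants independent of $\varepsilon$, and $\eta>0$ is small and fixed. An event is *overwhelmingly likely* if it fails with probability $O(\varepsilon^k)$ for every $k$, uniformly in the initial data. Any $\varepsilon^{-C}$ such events may be imposed together. We write $\langle N\rangle$ for quadratic variation, and we use the standard bound $\mathbb P(\sup|N|\ge u,\ \langle N\rangle\le v)\le2e^{-u^2/2v}$ for continuous real martingales starting at zero.

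## III. EXACT RESULTS FOR THE LINEARIZED MODEL

### A. The decay constant

After rescaling, a small separation $v=(x,y)$ of two rays will be approximated by the solution of
$$
dx=y\,ds,\qquad dy=x\,dw, \tag{10}
$$
where $w$ is a standard Wiener process. The generator is $\mathcal L=y\partial_x+\frac12x^2\partial_y^2$.

The fields $y\partial_x$ and $x\partial_y$ generate $\mathfrak{sl}(2,\mathbb R)$, so the theory of moment Lyapunov exponents applies [12,13]. It gives, for each real $q$, a number $L(q)$ and a smooth, positive, even function $f_q$ on $\mathbb R^2\setminus\{0\}$, homogeneous of degree $q$, such that
$$
\mathcal Lf_q=L(q)f_q. \tag{11}
$$
Both $L(q)$ and the suitably normalized $f_q$ depend analytically on $q$. We need the case $q=-1$. Its special role and the reduction to a quartic potential are familiar from localization theory [14,15]. We derive the facts that we use.

Suppose that $G$ is homogeneous of degree $-2$ and $Z$ is a linear divergence-free field. The flux of $GZ$ through a circle about the origin does not depend on the radius. Hence the derivative of $G$ along $Z$ has zero mean on the unit circle, and we may integrate by parts there. In the pairing of degrees $q$ and $-2-q$, the adjoint of $\mathcal L$ is therefore $\mathcal L$ with $y$ replaced by $-y$. Pairing $f_q(x,y)$ with the positive function $f_{-2-q}(x,-y)$ gives $L(q)=L(-2-q)$. In particular, $L'(-1)=0$.

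Put $f=f_{-1}$, normalized by $f(0,1)=1$, and write $f(1,\zeta)=e^{\zeta^3/3}\psi(\zeta)$. Equation (11) becomes
$$
-\psi''+\zeta^4\psi=E\psi,\qquad E=-2L(-1). \tag{12}
$$
By homogeneity, $f(1,\zeta)\sim1/|\zeta|$ and $\partial_\zeta f(1,\zeta)=O(\zeta^{-2})$ at both infinities. The Wronskian of $\psi(\zeta)$ and $\psi(-\zeta)$ is constant. Evaluating it at infinity and at zero gives $2=-2\psi(0)\psi'(0)$.

For any $E$, Eq. (12) has a unique solution with $\psi\sim\zeta^{-1}e^{-\zeta^3/3}$ as $\zeta\to+\infty$. For this solution, $\mathcal D(E)=-\psi(0)\psi'(0)$ is entire of order $3/4$, with simple zeros at the $E_n$ [16,17]. Thus $\mathcal D(E)=\mathcal D(0)\prod(1-E/E_n)$. At $E=0$ the solution is $\sqrt{2\zeta/3\pi}\,K_{1/6}(\zeta^3/3)$, so that
$$
\mathcal D(0)=-\frac{\Gamma(1/6)\Gamma(-1/6)}{6\pi}=2 .
$$
The Wronskian condition is $\mathcal D(E)=1$. Positivity of $\psi$ implies $E\le E_0$ by Sturm's theorem, and $\mathcal D$ decreases strictly on $(-\infty,E_0]$. Therefore $L(-1)=-\gamma$, with $\gamma$ given by Eq. (6).

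The known values $E_0\approx1.06036$, $\sum E_n^{-1}\approx2.28991$, and $\sum E_n^{-2}\approx0.99632$ [17] give $\gamma\approx0.141$.

### B. Probability of long stable motion

Let $M(s)$ be the fundamental matrix of Eq. (10). We show that for each $\eta$ there is a constant $K$ such that, for all large $T$,
$$
\mathbb P\Big(\max_{s\le T}\|M(s)\|\le KT\Big)\ge e^{-(\gamma+\eta)T}. \tag{13}
$$

Let $v_s$ be the first column of $M$. Since $x\partial_y\ln f$ is bounded, $e^{\gamma s}f(v_s)/f(v_0)$ is a martingale. We use it as the density of a new measure $\widetilde{\mathbb P}$.

Let $\dot f=\partial_qf_q$ at $q=-1$. Differentiating Eq. (11) and using $L'(-1)=0$ gives $(\mathcal L+\gamma)\dot f=0$, and $\dot f$ is smooth by Hörmander's theorem. Hence $\Theta=\dot f/f$, evaluated at $v_s$, is a local martingale under $\widetilde{\mathbb P}$. The function $\Theta$ is $\ln|v|$ plus a smooth function of direction, so $\langle\Theta\rangle_T\le CT$.

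By a time change to Brownian motion, $\Theta$ stays within $u$ of its initial value up to time $T$ with $\widetilde{\mathbb P}$-probability at least $\exp(-\pi^2CT/8u^2)$. On this event, $|v_s|$ is bounded above and below by constants depending on $u$. For large fixed $u$, the original probability of the event is therefore at least $ce^{-(\gamma+\eta/2)T}$.

Since $\det M=1$, the second column is $\sigma v+(-y,x)/|v|^2$ for a scalar $\sigma$. Equation (10) gives, in Stratonovich form,
$$
d\sigma=|v|^{-4}(x^2-y^2)(ds+\circ\, dw).
$$
Its Itô coefficients are bounded while $|v|$ is confined as above. For large $K'$, the probability that $v$ is confined and $\max|\sigma|>K'T$ is at most $2e^{-T}$. Since $\gamma<1$, subtracting this probability proves Eq. (13).

## IV. RAY MOTION UNDER MULTIPLICATIVE NOISE

### A. A single ray

Band-limited noise is determined by its own past, so we first approximate it by a process suited to martingale estimates. Put $\ell=\Lambda^{10}$. Multiply $g$ by a smooth cutoff equal to one for $|t|\le\ell/2$ and zero for $|t|\ge\ell$, and call the resulting noise $\bar\xi$. Gaussian tail bounds, with Sobolev's inequality on unit intervals, make it overwhelmingly likely that
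$$
|\bar\xi|\le\Lambda,\qquad |\xi-\bar\xi|\le e^{-\Lambda^5/2}\qquad(0\le r\le R). \tag{14}
$$
After shifting the argument of $W$ by $\ell$, we have $\bar\xi(r)=\int_{r-2\ell}^r\bar g(r-u)\,dW(u)+\xi_2(r)$. This process is adapted to the past increments of $W$ together with the whole of $\xi_2$. Unless stated otherwise, rays now travel in the medium $\bar\xi$.

Take a ray with initial action $I_0$, and let the subscript $0$ on $\omega$, $\omega'$, and $\kappa$ denote values at $I_0$. For $m\neq0$, define
$$
\beta_m=\varepsilon^{1/3}\int_0^re^{im\vartheta}\bar\xi\,dr',\qquad n_m=\varepsilon^{1/3}g_m\int_0^re^{im\vartheta}dW, \tag{15}
$$
where $g_m=\int\bar g(t)e^{im\omega_0t}dt$. Then $|g_m|\le C$ and $|g_m|^2=P(m\omega_0)+O(e^{-\Lambda^4})$.

To compare these integrals, consider the Gaussian process
$$
U_m(r)=\int_0^re^{im\omega_0r'}\bar\xi\,dr'-g_m\int_0^re^{im\omega_0u}dW(u).
$$
Its kernel with respect to $dW(u)$ is bounded and vanishes outside $[-2\ell,0]\cup[r-2\ell,r]$. The contribution of $\xi_2$ has bounded variance, because its spectrum is separated from $\mathcal K$. Thus $\mathbb E|U_m|^2\le C\ell$. We apply the Gaussian bound at integer $r$, and Eq. (14) and the martingale bound between integers. It is then overwhelmingly likely that $|U_m|\le|m|\Lambda^C$ for all $m$ and all $r\le R$.

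Stop the ray if $|I-I_0|$ reaches $h\Lambda^2$. Until then, the slow phase $\varphi=\vartheta-\omega_0r$ has total variation at most $C\Lambda^3$, by Eq. (2). We integrate by parts in $\beta_m-n_m=\varepsilon^{1/3}\int e^{im\varphi}dU_m$, and note that $n_m$ has quadratic variation $O(\Lambda)$. With overwhelming probability, for all $m$,
$$
|\beta_m-n_m|\le m^2\varepsilon^{1/3}\Lambda^C,\qquad |n_m|\le|m|\Lambda^{1.1}. \tag{16}
$$
The first of Eqs. (2) gives
$$
(I-I_0)/h=-\sum_m imV_m(I_0)\beta_m+O(\varepsilon^{1/3}\Lambda^C).
$$
The $V_m$ decay faster than any power of $m$, so the right side is $O(\Lambda^{1.1})$. Hence the ray is not stopped, and
$$
|I-I_0|\le h\Lambda^2\qquad(0\le r\le R). \tag{17}
$$

We shall also use an elementary bound. If the supremum and the total variation of $\alpha$ on $[0,R]$ are at most one, integration by parts gives
$$
\Big|h\int_0^r\alpha(r')e^{ikr'}dr'\Big|\le C\Lambda\min\Big(1,\frac h{|k|}\Big). \tag{18}
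$$

### B. Two neighbouring rays

Let $(\hat I,\hat\vartheta)$ be a second ray, and put
$$
s=\kappa_0hr,\qquad x=\hat\vartheta-\vartheta,\qquad y=\frac{\omega_0'(\hat I-I)}{\kappa_0h}. \tag{19}
$$
The range $R$ corresponds to $s=T=\kappa_0\tau\Lambda$. Along the first ray, define
$$
F(x,s)=\sum_{m\neq0}c_me_m(x)\beta_m,\qquad c_m=\frac{\omega_0'm^2V_m(I_0)}{\kappa_0},\qquad e_m(x)=\int_0^1e^{imtx}dt. \tag{20}
$$
Let $N(x,s)$ be the same sum with $n_m$ in place of $\beta_m$. By Eq. (16), $F$ and its first three $x$ derivatives are $O(\Lambda^{1.1})$. Also, $F-N$ and its $x$ derivative are $O(\varepsilon^{1/3}\Lambda^C)$.

Subtracting the equations of the two rays gives
$$
\frac{dx}{ds}=y+\mathcal E_1,\qquad \frac{dy}{ds}=x\,\partial_sF(x,s)+\mathcal E_2, \tag{21}
$$
with the exact remainders
$$
\mathcal E_1=\frac{\omega(\hat I)-\omega(I)}{\kappa_0h}-y+\frac{\varepsilon^{1/3}\bar\xi}{\kappa_0}\big[\partial_IV(\hat I,\hat\vartheta)-\partial_IV(I,\vartheta)\big],
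$$
$$
\mathcal E_2=-\frac{\omega_0'\bar\xi}{\kappa_0^2\varepsilon^{1/3}}\big[\partial_\vartheta V(\hat I,\hat\vartheta)-\partial_\vartheta V(I,\vartheta)-\partial_\vartheta V(I_0,\hat\vartheta)+\partial_\vartheta V(I_0,\vartheta)\big].
$$
Both vanish at $x=y=0$. For $|x|\le1$ and $|y|\le C\Lambda^2$, their gradients in $(x,y)$ are $O(\varepsilon^{1/3}\Lambda^C)$, by Eqs. (14) and (17).

The substitution $u=y-xF(x,s)$ removes the large term $\partial_sF$:
$$
\frac{dx}{ds}=u+xF+\mathcal E_1,\qquad \frac{du}{ds}=-(F+x\partial_xF)\frac{dx}{ds}+\mathcal E_2.
$$
For $X=(x,u)$ with $|X|\le1$, this reads
$$
\frac{dX}{ds}=A\big(F(0,s)\big)X+\mathcal R(X,s),\qquad A(w)=\begin{pmatrix}w&1\\-w^2&-w\end{pmatrix}, \tag{22}
$$
$$
|\mathcal R(0,s)|\le e^{-\Lambda^4},\qquad \|\partial_X\mathcal R\|\le C\Lambda^{2.2}|X|+\varepsilon^{1/4}. \tag{23}
$$
These bounds hold for all second rays at once. By Eq. (14), they also hold if the second ray travels in the true medium $\xi$, which is why we allow $\mathcal R(0,s)\neq0$.

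In particular, let the second ray be the true ray with the same initial data as the first. Gronwall's inequality gives $|X|\le\exp(C\Lambda^{3.2}-\Lambda^4)$. So with overwhelming probability, truncating the noise displaces a given ray by less than any power of $\varepsilon$.

## V. COHERENT RAY CLUSTERS

### A. Break-up of clusters

We first bound the probability that two rays stay in phase. The use of the functions $f_q$ as Lyapunov functions for pairs of trajectories goes back to Baxendale and Stroock [13]; see also Ref. [18]. Here we must keep the exact rate $\gamma$ at a finite phase difference, without requiring $y$ to be small.

Let the launch actions differ by $\delta h$, with $\delta\le1$. Stop the motion if $|x|$ exceeds $2\Delta_0$, or if the bound on $\bar\xi$ or one of the bounds (16), (17) fails for either ray. Replace $y$ by $y-x(F-N)$, keeping the notation $v=(x,y)$. Equation (21) becomes
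$$
dx=(y+\widetilde{\mathcal E}_1)\,ds,\qquad dy=x\sum_mc_me_m(x)\,dn_m+\widetilde{\mathcal E}_2\,ds, \tag{24}
$$
with $|\widetilde{\mathcal E}_i|\le\varepsilon^{1/3}\Lambda^C|v|$. The quadratic variation of $y$ grows at the rate $x^2Q(s)$, where
$$
Q=\kappa_0^{-1}\Big[\sum_mc_me_m(x)g_me^{im\vartheta}\Big]^2. \tag{25}
$$
Up to $O(e^{-\Lambda^4})$, the terms of $Q$ independent of $\vartheta$ add up to
$$
\bar Q(x)=\kappa_0^{-1}\sum_m|c_m|^2P(m\omega_0)\frac{\sin^2(mx/2)}{(mx/2)^2}=1+O(x^2).
$$
The last equality follows from the definition (4). Applying Eq. (18) to the other terms gives
$$
J(s)=\int_0^s(Q-\bar Q)\,ds'=O(h\Lambda^C).
$$

Let $\bar{\mathcal L}=y\partial_x+\frac12\bar Q(x)x^2\partial_y^2$. Put $c_1=\frac14\min_{|v|=1}f$ and
$$
\Psi(x,y)=f(x,y)-\frac{c_1+xy}{1+y^2}. \tag{26}
$$
For $|x|\le\min(1,c_1)$, we have $f/2\le\Psi\le2f$. Moreover, $(\bar{\mathcal L}+\gamma)f=O(x^4|v|^{-3})=O(|x|)$. Differentiating the second term in Eq. (26) then gives, uniformly in $y$,
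$$
(\bar{\mathcal L}+\gamma)\Psi=-\frac{\gamma c_1+y^2}{1+y^2}+O(|x|). \tag{27}
$$
We choose $\Delta_0$ so that $2\Delta_0\le\min(1,c_1)$ and the right side is negative for $|x|\le2\Delta_0$.

Distinct rays never meet in phase space, so $v\ne0$ and Itô's formula applies to $\ln\Psi$. In the stopped region, the derivatives of $\Psi$ of order $k\le4$ are bounded by $\Lambda^C|v|^{-k}\Psi$. We obtain
$$
\ln\frac{\Psi(v_s)}{\Psi(v_0)}\le\mathcal M_s-\tfrac12\langle\mathcal M\rangle_s-\gamma s+\int_0^s\chi\,dJ+o(1),
$$
where $\mathcal M$ is a continuous local martingale and $\chi=x^2\partial_y^2\Psi/2\Psi$.

The coefficients of Eq. (24) are $O(|v|)$. Hence $\chi$ and its drift and diffusion coefficients are $O(\Lambda^C)$. Writing $\int\chi\,dJ=\chi J-\int J\,d\chi$ shows that this integral is $o(1)$ with overwhelming probability.

If the motion is not stopped before $T$, then $\Psi(v_T)\ge c\Lambda^{-2}$, while $\Psi(v_0)\le C/\delta$. The variable $\exp(\mathcal M_T-\frac12\langle\mathcal M\rangle_T)$, whose mean is at most one, must then exceed $c\delta\Lambda^{-2}e^{\gamma T}$. We apply Markov's inequality and return to the true medium by the last paragraph of Sec. IV. For every $k$,
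$$
\mathbb P\big(|\hat\vartheta-\vartheta|\le\Delta\text{ for all }r\le R\big)\le C\Lambda^2\delta^{-1}\varepsilon^{\gamma\kappa_0\tau}+O(\varepsilon^k). \tag{28}
$$
Applied to the two edge rays of a fan, this proves the upper bound in (iii).

Now place a grid of spacing $\delta h$ on $\mathcal I$, with $\delta\ge\varepsilon^C$. Every cluster of width $2\delta h$ contains two adjacent grid rays, and disjoint clusters contain different pairs. The mean number of adjacent pairs that stay in phase is at most
$$
C\Lambda^2\delta^{-2}\varepsilon^{\,b-2/3}.
$$
Taking $\delta=\Lambda^{-10}/2$ gives the upper bound on $\mathcal N$ in (i). If $b>2/3$, taking $\delta=\varepsilon^{(b-2/3)/2-\eta}$ makes the mean tend to zero, which proves (ii).

Finally, take a grid of spacing $h\Lambda^3$. By Eq. (17), adjacent rays keep a frequency difference of constant sign and of size at least $ch\Lambda^3$. Their phases separate by at least $c\Lambda^4$ at range $R$. Hence $\delta I_{\max}\le2h\Lambda^3$.

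### B. Independence of distant rays

To show that clusters survive, we construct almost $1/h$ rays that respond independently to the one noise. Choose an interior subinterval of $\mathcal I$ on which $\kappa\le\kappa_*+\eta$, and put $n=\lfloor\varepsilon^\eta/h\rfloor$. For launch actions $I_j$ with frequencies $\omega_j$, define
$$
d_{jk}=\sum_{m,m'\ne0}\frac1{(mm')^2}\min\Big(1,\frac h{|m\omega_j+m'\omega_k|}\Big).
$$
If $2n$ actions are drawn independently and uniformly from the subinterval, then $\mathbb E\,d_{jk}\le Ch\Lambda$ for $j\neq k$, because $\omega'\ne0$. Some choice therefore has $\sum_{j\ne k}d_{jk}\le Cn^2h\Lambda$. Discard the $n$ actions with the largest row sums. The remaining $n$ actions, which are now fixed, satisfy
$$
\max_j\sum_{k\ne j}d_{jk}\le C\varepsilon^\eta\Lambda. \tag{29}
$$
In particular, $|\omega_j-\omega_k|>h$. Fans of width $h\Lambda^{-10}$ around these rays are therefore disjoint.

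Use the common variable $t=hr$. Let $N_j(t)$ be $\kappa_j^{-1/2}N(0,\kappa_jt)$ for ray $j$, where $\kappa_j=\kappa(I_j)$, and put $\mathbf N=(N_1,\dots,N_n)$. The covariation $\langle N_j,N_k\rangle$ is a sum, with rapidly decaying coefficients, of the integrals
$$
h\int_0^re^{i(m\varphi_j+m'\varphi_k)}e^{i(m\omega_j+m'\omega_k)r'}dr'.
$$
By Eq. (18), it is at most $\Lambda^Cd_{jk}$ in modulus for $j\ne k$. For $j=k$, it equals $t+O(h\Lambda^C)$. The norm of a symmetric matrix is at most its largest absolute row sum. So with overwhelming probability,
$$
\|\langle\mathbf N\rangle_t-t\mathbf 1\|\le\mu=\varepsilon^{\eta/2}\qquad(t\le\tau\Lambda), \tag{30}
$$
and the inequality is strict. If equality is reached, or a ray violates Eq. (17), we continue $\mathbf N$ by an independent Wiener process. Equation (30) then holds surely.

Divide the $t$ axis into steps of length $t_0=\sqrt\mu$. The increment $C_i$ of $\langle\mathbf N\rangle$ over step $i$ lies between $(t_0-2\mu)\mathbf 1$ and $(t_0+2\mu)\mathbf 1$. To the increment of $\mathbf N$ over this step, add
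$$
Z_i=\big[(t_0+2\mu)\mathbf 1-C_i\big]^{1/2}G_i,
$$
where the $G_i$ are auxiliary independent standard Gaussian vectors. For $\lambda\in\mathbb R^n$, the process $\exp(i\lambda\cdot\mathbf N+\frac12\lambda\cdot\langle\mathbf N\rangle\lambda)$ is a bounded martingale. It follows that the completed increment has conditional characteristic function $\exp[-(t_0+2\mu)|\lambda|^2/2]$ given the past. The completed increments are thus independent Gaussian vectors with independent components.

Multiply them by $(1+2\sqrt\mu)^{-1/2}$ and join their partial sums by independent Brownian bridges. The result is a standard $n$-dimensional Wiener process. Each component differs from $N_j$ for three reasons. The added terms have total conditional variance $O(\Lambda\sqrt\mu)$, the scale factor is $1+O(\sqrt\mu)$, and the quadratic variation within a step is $O(\sqrt\mu)$. With overwhelming probability, the difference is at most $\mu^{1/4}\Lambda^C$.

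Returning to the variable $s$ and using Eq. (16), we obtain exactly independent standard Wiener processes $w_1,\dots,w_n$ for which it is overwhelmingly likely that
$$
|F_j(0,s)-w_j(s)|\le\varepsilon^{\eta/10}\qquad(s\le T_j=\kappa_j\tau\Lambda,\ \ j\le n). \tag{31}
$$

### C. Survival of clusters

Call ray $j$ *stable* if the fundamental matrix $M_j$ of Eq. (10), driven by $w_j$, satisfies $\|M_j(s)\|\le KT_j$ for all $s\le T_j$. These events are independent. By Eq. (13), each has probability at least $\varepsilon^{(\gamma+\eta)(\kappa_*+\eta)\tau}$. If $b<2/3$ and $\eta$ is small, Chebyshev's inequality gives at least $\varepsilon^{b-2/3+C\eta}$ stable rays, with probability tending to one.

It remains to show that each stable ray carries a cluster of true rays. The fundamental matrix of $dX/ds=A(w_j)X$ is
$$
\Phi=\begin{pmatrix}1&0\\-w_j&1\end{pmatrix}M_j,\qquad \|\Phi\|=\|\Phi^{-1}\|\le C\Lambda^{2.1}.
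$$
Put $X=\Phi Y$ in Eq. (22). Equations (23) and (31) give $dY/ds=\mathcal G(Y,s)$, with
$$
|\mathcal G(0,s)|\le\Lambda^3e^{-\Lambda^4},\qquad \|\partial_Y\mathcal G\|\le C\Lambda^{8.5}|Y|+\varepsilon^{\eta/11}. \tag{32}
$$
As long as $|Y|\le\Lambda^{-9.75}$, the integral of the second bound over $[0,T_j]$ is $O(\Lambda^{-1/4})$. By Gronwall's inequality, every solution with $|Y(0)|\le C\Lambda^{-10}$ stays in this region. On that initial disc, the map $Y(0)\mapsto Y(s)$ has Lipschitz constant at most two.

The fan of width $h\Lambda^{-10}$ around ray $j$ is a curve of length $O(\Lambda^{-10})$ in this disc. For all $r\le R$, its image in the $X$ plane therefore satisfies
$$
\text{length}\le C\Lambda^{-7.9}. \tag{33}
$$
Its phase spread tends to zero, so it is a cluster. Since $\eta$ is arbitrary, this completes the proof of (i). The same argument with a single ray gives the lower bound in (iii).

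The argument shows that a whole two-dimensional cell of phase space stays compact around each stable ray. Such cells are zones of stability of the kind proposed in Ref. [2].

## VI. ARRIVAL TIMES AND A MODEL PROFILE

### A. Travel-time shelves

The travel time of a ray is $t_{\rm arr}=c_0^{-1}\int(p\,dz-H\,dr)$, where $z$ is the depth, $p$ the ray momentum, and $c_0$ the reference sound speed. Along a fan from a point source, at fixed range, Hamilton's principle gives $c_0\,dt_{\rm arr}=p\,dz$.

By Eq. (33), the clusters constructed above have length $O(\Lambda^{-7})$ in the $(z,p)$ plane. Their spreads in depth and in arrival time are therefore $O(\Lambda^{-7})$, although the range tends to infinity. Each cluster gives a nearly flat shelf in the plot of travel time against launch momentum.

### B. A quantitative criterion for clustering

By Eq. (9), the lifetime depends on the medium only through $\kappa_*$. Applying the result to subintervals of $\mathcal I$ shows that the last clusters lie near the minima of $\kappa(I)$.

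Equation (4) turns the criterion of Ref. [2] into a formula. The $m$th harmonic enters with weight $m^4$ and samples the noise at $k=m\omega$. At fixed $V_1$ and $P(\omega)$, the lifetime increases if the higher harmonics are reduced or the spectrum is made steeper. It is also proportional to $|\omega'|^{-2/3}$.

For Model 1 of Ref. [2], everything is explicit. Let $a$ be the profile parameter, $z_a$ the depth of the channel axis, and $\omega_a$ the axial frequency, so that $\omega=\omega_a-a^2I$. The unperturbed trajectories found there can be written as
$$
e^{az}=\mathcal A\,|1-\rho e^{i\vartheta}|^2,\qquad \rho^2=\frac{\omega_a-\omega}{\omega_a+\omega},\qquad \mathcal A=e^{az_a}\frac{1+\rho^2}{(1-\rho^2)^2}.
$$
The perturbation $V=(z/B)e^{-2z/B}$ equals $-(aB)^{-1}\partial_\nu e^{-\nu az}$ at $\nu=2/(aB)$. Multiplying the binomial series for $(1-\rho e^{\pm i\vartheta})^{-\nu}$ gives, for $m\geq1$,
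$$
V_m=-\frac1{aB}\,\frac{\partial}{\partial\nu}\Big[\mathcal A^{-\nu}\rho^m\frac{(\nu)_m}{m!}\,{}_2F_1(\nu,\nu+m;m+1;\rho^2)\Big]_{\nu=2/(aB)}, \tag{34}
$$
and $\kappa^3=2a^4\sum_{m\ge1}m^4V_m^2P(m\omega)$.

The Lyapunov exponent of Eq. (10) is $\lambda_0\approx0.289$ [7,8]. The threshold $R_*$ thus equals about $1.37\ln(1/\varepsilon)$ local Lyapunov lengths $(\lambda_0\kappa_*h)^{-1}$. The survival probability decays at $\gamma/\lambda_0\approx0.487$ times the Lyapunov rate. For comparison, extrapolating the lognormal law of Ref. [5] to a zero stability exponent, with the variance reported there, gives about $0.42$.

## VII. CONCLUSION

Coherent ray clusters have a sharp lifetime in a weakly random waveguide. Clusters of width $\varepsilon^{2/3+o(1)}$ are present in a typical realization up to the range (9), although any prescribed fan of the width used in (iii) is likely to break up much earlier. Their number decreases exponentially with range, at the rate $\gamma\kappa_*\varepsilon^{2/3}$. Beyond the threshold, no cluster of this width remains anywhere in the aperture. Only the form (1) of the Hamiltonian was used, so the result also applies to other randomly driven nonlinear oscillators.

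The result is asymptotic. The powers of $\ln(1/\varepsilon)$ in Eq. (7) are not optimized, and we make no claim about numerical accuracy at the values of $\varepsilon$ used in ocean simulations. Beyond the threshold, Eq. (8) is only an upper bound. The assumptions exclude the channel axis, separatrices, surface reflections, zeros of $\omega'$, and harmonics that fall on a sharp band edge.

## References

[1] M. G. Brown, J. A. Colosi, S. Tomsovic, A. L. Virovlyansky, M. A. Wolfson, and G. M. Zaslavsky, J. Acoust. Soc. Am. **113**, 2533 (2003).

[2] D. V. Makarov, M. Yu. Uleysky, and S. V. Prants, Chaos **14**, 79 (2004); arXiv:nlin/0306056.

[3] D. V. Makarov, M. Yu. Uleysky, M. V. Budyansky, and S. V. Prants, arXiv:nlin/0507010.

[4] D. V. Makarov, L. E. Kon'kov, M. Yu. Uleysky, and P. S. Petrov, arXiv:1203.5167.

[5] M. A. Wolfson and S. Tomsovic, J. Acoust. Soc. Am. **109**, 2693 (2001).

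[6] F. J. Beron-Vera and M. G. Brown, arXiv:nlin/0208038.

[7] P. H. Baxendale and L. Goukasian, Ann. Probab. **30**, 101 (2002).

[8] P. H. Baxendale, arXiv:2606.11389.

[9] T. H. Dupree, Phys. Fluids **15**, 334 (1972).

[10] D. F. Escande and Y. Elskens, Acta Phys. Pol. B **33**, 1073 (2002).

[11] Y. Elskens and E. Pardoux, Ann. Appl. Probab. **20**, 2022 (2010).

[12] L. Arnold, E. Oeljeklaus, and E. Pardoux, in *Lyapunov Exponents*, Lecture Notes in Mathematics **1186** (Springer, Berlin, 1986), p. 129.

[13] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[14] Y. V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, arXiv:1703.10066.

[15] A. Comtet, C. Texier, and Y. Tourigny, arXiv:2110.01522.

[16] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, Amsterdam, 1975).

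[17] A. Voros, Nucl. Phys. B **165**, 209 (1980); Ann. Inst. Henri Poincaré A **39**, 211 (1983).

[18] J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, arXiv:1905.03869.
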